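\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bB}{\overline{B}}

\title{Intertwinings of any order and optimal contraction rates\\ for birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cloez and Delplancke proved a second order intertwining between birth-death semigroups and weighted discrete gradients, under monotonicity and boundedness assumptions. We prove an intertwining formula for every non-explosive birth-death process, at every order and for all weights. It involves a signed Feynman-Kac semigroup and an explicit boundary term, and holds whenever the Feynman-Kac expectation converges absolutely. We deduce necessary and sufficient conditions for the boundary term to vanish, for convexity of higher order to propagate, and for the semigroup to contract at a given rate. For an ergodic process, the best rate at order $k$ is the $k$-th min-max eigenvalue, and it is always attained. The case $k=2$ answers a question of Cloez and Delplancke. Exact Stein factors of every order follow.

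\paragraph{Mathematics Subject Classification (MSC2020):} 60J27, 47D08, 60E15, 60J80.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\a$ and $\b$ be sequences on $\N=\{0,1,\dots\}$, positive except for $\b(0)=0$. The birth-death process $(X_t)_{t\ge0}$ with these rates moves from $x$ to $x+1$ at rate $\a(x)$ and to $x-1$ at rate $\b(x)$. We write $(P_t)_{t\ge 0}$ for its semigroup. Its generator is $L=\a\,\p+\b\,\p^*$, where
\[
\p f(x)=f(x+1)-f(x),\qquad \p^*f(x)=f(x-1)-f(x),\qquad f(-1)=0 .
\]
For a positive sequence $u$, set $\p_u=u^{-1}\p$ and $\p^*_u=u^{-1}\p^*$.

Chafa\"i and Joulin \cite{CJ} showed that $\p_uP_t=P_{u,t}^{V_u}\p_u$, where $P_{u,t}^{V_u}$ is the Feynman-Kac semigroup of another birth-death process with a potential $V_u$. Cloez and Delplancke \cite[Theorem 2.2]{CD} differentiated once more and obtained
\begin{equation}\label{eq:CD}
\p_v^*\p_uP_tf=P_{u,*v,t}^{V_{u,*v}}\,\p_v^*\p_uf
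\end{equation}
for $\p_uf$ bounded, under four hypotheses:
\begin{equation}\label{eq:CDhyp}
V_u\text{ is non-increasing},\qquad \inf V_u>-\infty,\qquad \inf v>0,\qquad \inf V_{u,*v}>-\infty .
\end{equation}
They also assume throughout that the process is ergodic and that the Feynman-Kac semigroups satisfy the Kolmogorov equations on all bounded functions. They give a variant for $\p_v\p_u$ when $V_u$ is constant \cite[Theorem 2.5]{CD}. They ask whether the weights can always be chosen so that the resulting contraction rate is the second positive eigenvalue of $-L$ \cite[Remark 2.9]{CD}.

The purpose of this article is to remove these hypotheses, to treat all orders, and to settle that question. Our main result, Theorem \ref{thm:main}, is an identity of the form
\[
DP_tf=Q_tDf-\text{(boundary term)},
\]
where $D$ may be built from any number of forward and backward gradients with arbitrary weights, and $Q_t$ is a Feynman-Kac semigroup carrying a sign. The boundary term is explicit, and one condition on the rates and weights decides whether it vanishes. At order two, this condition says that infinity is a natural boundary or that $\liminf\a\pi u=0$, where $\pi$ is the reversible measure. It replaces all of \eqref{eq:CDhyp}, and it is necessary. The monotonicity of $V_u$ only serves to make the sign trivial. Two restrictions remain: the process must not explode, and the expectation defining $Q_tDf$ must converge absolutely.

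We then characterize the gradients for which $P_t$ is a contraction, and we find the best rate. For every ergodic process there are weights $u_1,u_2,\dots$ and non-explosive birth-death semigroups $P^{(k)}_t$ such that
\[
\p_{u_k}\cdots\p_{u_1}P_t=e^{-\l_kt}\,P^{(k)}_t\,\p_{u_k}\cdots\p_{u_1},\qquad k\ge1,
\]
where $\l_k$ is the $k$-th min-max value of $-L$. No weights give a better rate. The answer to the question of \cite{CD} is thus positive for $\p_v\p_u$. For $\p_v^*\p_u$ the best rate is $\l_1$, so the answer is negative whenever $\l_1<\l_2$.

Several ingredients have a history. The value $\l_1$ of the best first order rate is Chen's variational formula \cite[Theorem 9.25]{Chen}. For diffusions on the line, Bonnefont and Joulin \cite{BJ} iterated first order intertwinings of generators to estimate higher eigenvalues, with equality when these belong to the discrete spectrum. Our optimal weights are the discrete counterpart of theirs. We construct them by classical Christoffel transforms of the Karlin-McGregor measure \cite{KM,Chihara}, which also covers the essential spectrum. One such transform of a birth-death generator is studied in \cite{AD}, and its analogue for diffusion semigroups in \cite{KY}. Conjugating a generator by a triangular matrix is a standard way to study monotonicity \cite{KK} and to bound rates of convergence by logarithmic norms \cite{ZK}; see \cite{Kolokoltsov,KS} for generator criteria for higher order monotonicity and propagation of order. The phenomenon behind our boundary term is known for diffusions, where an entrance boundary creates strict local martingales \cite{Kotani,UZ}. To our knowledge, the general identity and the necessary and sufficient conditions below are new.

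Section \ref{sec:main} states the results. Section \ref{sec:stein} applies them to Stein's factors, and Section \ref{sec:ex} gives examples outside the scope of \eqref{eq:CDhyp}. Sections \ref{sec:proofs} and \ref{sec:proofstein} contain the proofs.

\section{Main result}\label{sec:main}

Our only standing assumption is that $X$ does not explode. Functions on $\N$ are column vectors, inequalities between matrices are entrywise, and $0\cdot\infty=0$. We write $\langle\phi,h\rangle=\sum_y\phi(y)h(y)$, and $\1_y$ is the indicator of $\{y\}$. Let $\pi$ be a reversible measure, possibly infinite, and set
\[
c(x)=\a(x)\pi(x)=\b(x+1)\pi(x+1),\qquad S=\sum_{x\ge0}\frac{\pi(\{x+1,x+2,\dots\})}{c(x)} .
\]
Infinity is an \emph{entrance} boundary if $S<\infty$ and a \emph{natural} boundary otherwise. By stochastic monotonicity, the limit
\[
\eta_t(x)=\frac1{\pi(x)}\lim_{n\to\infty}P_t(n,x)
\]
exists. It vanishes in the natural case and is positive for $t>0$ in the entrance case (Lemma \ref{lem:eta}).

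We call \emph{complete gradient} the inverse $D=K^{-1}$ of a lower triangular matrix $K$ with positive diagonal and non-decreasing columns. The main examples arise as follows. A \emph{gradient of order $k$} is a product
\[
\nabla=\nabla_k\cdots\nabla_1,\qquad \nabla_j\in\{\p_{u_j},\,-\p^*_{u_j}\},
\]
where $u_1,\dots,u_k$ are positive sequences. Let $m$ be the number of forward factors $\p_{u_j}$. Each forward factor $\nabla_j$ forgets the number $\nabla_{j-1}\cdots\nabla_1f(0)$. The \emph{completion} $Df$ of $\nabla f$ lists these $m$ numbers in order, followed by $\nabla f(0),\nabla f(1),\dots$ For instance, the completion of $-\p_v^*\p_uf$ is
\[
\big(f(0),\,-\p_v^*\p_uf(0),\,-\p_v^*\p_uf(1),\,\dots\big).
\]
The completion is a complete gradient (Lemma \ref{lem:fact}), and the first $m$ columns of $K$ span $\ker\nabla$.

Given a complete gradient $D$, set $A=DLK$. Then $A(x,x+1)>0$, and $A(x,y)=0$ for $y>x+1$. Let $Y$ be the minimal Markov chain that jumps from $x$ to $y\neq x$ at rate $|A(x,y)|$, and let $\tau$ be its lifetime. Let $\varepsilon_t=\pm1$ be the product of the signs of $A(Y_{s-},Y_s)$ over the jumps made up to time $t$. Define
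\begin{align*}
V(x)&=-A(x,x)-\sum_{y\ne x}|A(x,y)|,\\
Q_th(x)&=\E_x\Big[\varepsilon_t\,h(Y_t)\,e^{-\int_0^tV(Y_s)ds}\,;\,t<\tau\Big].
\end{align*}
We denote by $\bQ_t$ the same expression without $\varepsilon_t$. The expectation $Q_th$ converges absolutely exactly when $\bQ_t|h|<\infty$. Finally, the \emph{flux at infinity} is
\[
\phi(y)=\begin{cases}\displaystyle\liminf_{n\to\infty}\,c(n)\big(K(n+1,y)-K(n,y)\big)&\text{if }S<\infty,\\[1mm] 0&\text{if }S=\infty.\end{cases}
\]

\begin{theorem}[General intertwining formula]\label{thm:main}
Let $D$ be a complete gradient. Let $t\ge0$ and $f:\N\to\R$ satisfy $\bQ_t|Df|<\infty$ on $\N$. Then $P_t|f|<\infty$ on $\N$ and
\begin{equation}\label{eq:main}
DP_tf=Q_tDf-\int_0^t\langle\phi,Q_{t-s}Df\rangle\,D\eta_s\,ds,
\end{equation}
where the sums and the integral converge absolutely.
\end{theorem}

Now let $\nabla$ be a gradient of order $k$, with completion $D$. A relation involving $\nabla f$ alone requires $\ker\nabla$ to be invariant under $L$, that is, $A(x,y)=0$ for $y<m\le x$. In that case $Y$ cannot leave $\{m,m+1,\dots\}$. We write $A^\nabla,V^\nabla,Q^\nabla_t,\bQ^\nabla_t$ for the restrictions to this set, shifted back to $\N$, so that $\nabla L=A^\nabla\nabla$.

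Let $\ell$ be the number of forward factors among $\nabla_1,\dots,\nabla_{k-1}$. Let $\rho$ be the function vanishing on $\{x<\ell\}$ such that $\nabla_{k-1}\cdots\nabla_1\rho=1$. By Lemma \ref{lem:fact}, $\phi=0$ is equivalent to the \emph{no-flux condition}
\begin{equation}\tag{N}\label{N}
S=\infty\qquad\text{or}\qquad\liminf_{n\to\infty}\,\a(n)\pi(n)\,\p\rho(n)=0 .
\end{equation}
It does not involve the last weight, and it always holds when $k=1$.

\begin{theorem}[Intertwining relation of order $k$]\label{thm:k}
Let $\nabla$ be a gradient of order $k$ whose kernel is invariant under $L$. If \eqref{N} holds, then
\begin{equation}\label{eq:k}
\nabla P_tf=Q^\nabla_t\,\nabla f\qquad\text{whenever }\ \bQ_t^\nabla|\nabla f|<\infty\text{ on }\N .
\end{equation}
Conversely, if $\bQ^\nabla_T$ has finite entries for some $T>0$, then \eqref{eq:k} implies \eqref{N}.
\end{theorem}

Let us spell out the second order. Recall from \cite{CJ} that $\p_uL=(L_u-V_u)\p_u$, where $L_u=\a_u\p+\b_u\p^*$ and
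\begin{gather*}
\a_u(x)=\frac{u(x+1)}{u(x)}\a(x+1),\qquad \b_u(x)=\frac{u(x-1)}{u(x)}\b(x),\qquad \b_u(0)=0,\\
V_u(x)=\a(x)-\a_u(x)+\b(x+1)-\b_u(x).
\end{gather*}
The kernel of $\nabla=-\p_v^*\p_u$ consists of the constants, so it is always invariant. With $\a_u(-1)=0$,
\begin{equation}\label{eq:A2}
A^\nabla(x,y)=\frac{v(y)}{v(x)}\times\begin{cases}\a_u(x)&\text{if }y=x+1,\\ -\a_u(x-1)-\b_u(x)-V_u(x)&\text{if }y=x,\\ \b_u(x-1)+\p^*V_u(x)&\text{if }y=x-1,\\ \p^*V_u(x)&\text{if }y\le x-2.\end{cases}
\end{equation}

\begin{corollary}[Second order intertwining for arbitrary weights]\label{cor:2}
Let $u,v$ be any positive sequences and $\nabla=-\p_v^*\p_u$.
\begin{enumerate}
\item Condition \eqref{N} reads: $S=\infty$ or $\liminf\a\pi u=0$. Under this condition,
\[
\p_v^*\p_uP_tf=Q_t^\nabla\,\p_v^*\p_uf
\]
whenever the right-hand side converges absolutely on $\N$.
\item The off-diagonal entries of $A^\nabla$ are non-negative if and only if $V_u$ is non-increasing.
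\item If $V^\nabla$ is bounded from below and $\sum_xv(x)=\infty$, then \eqref{N} holds.
\end{enumerate}
\end{corollary}

When $V_u$ is non-increasing, $V^\nabla$ and $Q^\nabla_t$ are the potential $V_{u,*v}$ and the semigroup of \eqref{eq:CD}. If $\inf v>0$ and $\p_uf$ is bounded, then $\nabla f$ is bounded. Corollary \ref{cor:2} therefore contains \cite[Theorem 2.2]{CD}.

\begin{remark}[Forward gradients]
Suppose that $\nabla=\p_{u_k}\cdots\p_{u_1}$ has an invariant kernel. Then $Y$ is a birth-death process on $\{k,k+1,\dots\}$, and no sign appears there. Indeed, $\nabla f(y)$ involves exactly $f(y),\dots,f(y+k)$, while $\nabla Lf(x)$ does not involve $f(y)$ for $y<x-1$. Looking at the least $y$ with $A^\nabla(x,y)\ne0$ shows that $A^\nabla$ is tridiagonal. The coefficient of $f(x-1)$ gives $A^\nabla(x,x-1)=\b(x)\prod_ju_j(x-1)/u_j(x)>0$. For $k=2$, invariance of the kernel means that $V_{u_1}$ is constant, which is the setting of \cite[Theorem 2.5]{CD}.
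\end{remark}

For the completion of $\p^k$, the inequality $Df\ge0$ means that $f,\p f,\dots,\p^kf$ are all non-negative. For the completion of $-\p_v^*\p_u$, it means that $f$ is a non-negative, non-decreasing and convex function of $\rho(x)=\sum_{y<x}u(y)$. The next result determines when such properties propagate; compare \cite[Remarks 2.3 and 2.4]{CD}.

\begin{theorem}[Propagation of convexity]\label{thm:pos}
For a complete gradient $D$, consider the statements:
\begin{enumerate}
\item[(a)] $DP_tf\ge0$ whenever $Df\ge0$ and $P_tf<\infty$ on $\N$;
\item[(b)] the off-diagonal entries of $A$ are non-negative, and $\phi=0$.
\end{enumerate}
If (b) holds, then $P_tK=KQ_t$ as matrices with entries in $[0,\infty]$. Hence $DP_tf=Q_tDf$ as soon as $P_tK|Df|<\infty$ on $\N$, and (a) holds. If $P_TK$ has finite entries for some $T>0$, then (a) implies (b).
\end{theorem}

We turn to contraction properties.

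\begin{theorem}[Characterization of contraction]\label{thm:contr}
For a gradient $\nabla$ of order $k$ and $\sigma\in\R$, the following are equivalent:
\begin{enumerate}
\item[(a)] for all $t\ge0$ and all $f$ with $\nabla f$ bounded, $P_t|f|<\infty$ on $\N$ and
\[
\|\nabla P_tf\|_\infty\le e^{-\sigma t}\|\nabla f\|_\infty;
\]
\item[(b)] $\ker\nabla$ is invariant under $L$, $\inf V^\nabla\ge\sigma$, and \eqref{N} holds.
\end{enumerate}
\end{theorem}

By duality, (a) gives contraction at rate $\sigma$ in the Zolotarev-type distance defined by the functions with $\|\nabla f\|_\infty\le1$, as in \cite[Theorem 2.8]{CD}.

When $X$ is ergodic, we normalize $\pi$ to be a probability and let $0=\l_0\le\l_1\le\cdots$ be the min-max values of $-L$ in $\ell^2(\pi)$. They list the eigenvalues below the essential spectrum. If there are finitely many of these, the remaining $\l_k$ equal the bottom of the essential spectrum.

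\begin{theorem}[Optimal rates]\label{thm:opt}
Assume that $X$ is ergodic.
\begin{enumerate}
\item If a gradient with $m$ forward factors satisfies (a) of Theorem \ref{thm:contr}, then $\sigma\le\l_m$.
\item There are positive sequences $u_1,u_2,\dots$ and non-explosive birth-death semigroups $P^{(k)}_t$ with the following property. For every $k\ge1$, the gradient $\nabla^{(k)}=\p_{u_k}\cdots\p_{u_1}$ has an invariant kernel and satisfies \eqref{N}, its potential is the constant $\l_k$, and
\begin{equation}\label{eq:opt}
\nabla^{(k)}P_tf=e^{-\l_kt}P_t^{(k)}\nabla^{(k)}f\qquad\text{whenever }\ P_t^{(k)}|\nabla^{(k)}f|<\infty\text{ on }\N.
\end{equation}
\item There are $u,v$ such that $V_u$ is non-increasing, $-\p_v^*\p_u$ satisfies \eqref{N}, and $V_{u,*v}$ is the constant $\l_1$.
\end{enumerate}
\end{theorem}

\begin{remark}[The question of Cloez and Delplancke]
In the notation of \cite{CD}, item 2 gives $\sigma(u_1,u_2)=\l_2$ for every ergodic process. Item 1 and Corollary \ref{cor:2} give $\sigma(u,*v)\le\l_1$ for all weights satisfying \eqref{eq:CDhyp}.
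\end{remark}

\section{Application to Stein's magic factors}\label{sec:stein}

Assume that $X$ is ergodic. For $f\in\ell^1(\pi)$, the Poisson equation $Lh_f=f-\pi(f)$ determines $h_f$ up to a constant. The function $g_f(x+1)=\p h_f(x)$ solves Stein's equation
\[
\a(x)g_f(x+1)-\b(x)g_f(x)=f(x)-\pi(f).
\]
So if $\nabla$ has order $k$ and $\nabla_1$ is forward, a bound on $\nabla h_f$ is a weighted Stein factor of order $k$.

\begin{theorem}[Stein's factors of any order]\label{thm:stein}
Let $\nabla_1$ be a forward factor, and assume (b) of Theorem \ref{thm:contr} with $\sigma>0$. For $f\in\ell^1(\pi)$ with $\nabla f$ bounded,
\[
\nabla h_f=-\int_0^\infty Q_t^\nabla\nabla f\,dt,\qquad\|\nabla h_f\|_\infty\le\frac{\|\nabla f\|_\infty}{\sigma}.
\]
If $\l_1>0$, then for the weights of Theorem \ref{thm:opt} and every $k\ge1$, all functions with $\nabla^{(k)}f$ bounded belong to $\ell^1(\pi)$, and
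\[
\sup_{\|\nabla^{(k)}f\|_\infty\le1}\|\nabla^{(k)}h_f\|_\infty=\frac1{\l_k}.
\]
\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{An increasing potential}

Take $\a(x)=a>0$ and $\b(x)=x^2$, so that $\pi(x)$ is proportional to $a^x/(x!)^2$. For $u=v=1$, the potential $V_u(x)=2x+1$ is increasing, and \eqref{eq:CDhyp} fails. Condition \eqref{N} holds because $c(n)\to0$. Formula \eqref{eq:A2} gives
\[
V^\nabla(0)=1-a,\qquad V^\nabla(1)=2,\qquad V^\nabla(2)=6,\qquad V^\nabla(x)=2x+4\quad(x\ge3).
\]
Hence $\|\p^*\p P_tf\|_\infty\le e^{-(1-a)t}\|\p^*\p f\|_\infty$, and this rate is optimal. For $a<1$ we obtain the Stein bound $\|\p^*\p h_f\|_\infty\le(1-a)^{-1}\|\p^*\p f\|_\infty$.

\subsection{The M/M/$\infty$ process with an unbounded potential}

Take $\a(x)=a>1$, $\b(x)=x$ and $u(x)=x!$. Infinity is natural. We have $V_u(0)=1$ and $V_u(x)=(1-a)x$ for $x\ge1$, so $V_u$ is non-increasing and unbounded from below. The variable $X_t$ is the sum of a binomial variable and an independent Poisson variable of mean $a(1-e^{-t})$, and $\rho(x)$ is of order $(x-1)!$. Thus $P_t\rho$ is finite exactly when $t<t_*=\log(a/(a-1))$.

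By Theorem \ref{thm:pos}, \eqref{eq:CD} holds for $t<t_*$ when $\p_v^*\p_uf$ has finite support, and the Feynman-Kac semigroup blows up at time $t_*$. In particular, no choice of $v$ makes $V_{u,*v}$ bounded from below.

\subsection{A non-zero boundary term}

Take $\a(x)=x^3+1$ and $\b(x)=x^3+x$. Then $c(n)=c(0)\prod_{y=1}^n\a(y)/\b(y)$ has a finite positive limit $\gamma$, and $\pi(n)\sim\gamma n^{-3}$. The process is ergodic and $S<\infty$. For $u=1$ we have $V_u=1$, but \eqref{N} fails.

The function $f(x)=x-1$ satisfies $Lf=-f$. Theorem \ref{thm:main}, for the completion of $\p^2$, gives
\[
\E_x[X_t]=1+(x-1)e^{-t}-\gamma\int_0^te^{-(t-s)}\eta_s(x)\,ds .
\]
Now let $g$ solve $L_ug=g$ with $g(0)=1$. This function is increasing, and the weight $v=-\p^*g$ gives $V_{u,*v}=0$. All the hypotheses in \eqref{eq:CDhyp} hold except $\inf v>0$, and yet \eqref{eq:CD} fails by Theorem \ref{thm:k}. A condition at infinity is therefore unavoidable.

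\section{Proofs of Section \ref{sec:main}}\label{sec:proofs}

\subsection{Dynkin's formula and the boundary at infinity}

We use standard facts on birth-death processes \cite{Anderson}. For $s\le t$,
\begin{equation}\label{eq:dom}
P_s(x,\cdot)\le e^{(\a(x)+\b(x))t}P_t(x,\cdot).
\end{equation}
So if $P_t|f|(x)<\infty$, then $s\mapsto P_sf(x)$ is continuous on $[0,t]$. If this holds for all $x$, the backward equation $\frac d{ds}P_sf=LP_sf$ holds on $[0,t]$. For arbitrary functions $f,g$, summation by parts gives
\begin{equation}\label{eq:green}
\sum_{z\le n}\pi(z)\,(gLf-fLg)(z)=c(n)\,(g\,\p f-f\,\p g)(n).
\end{equation}
In particular $\sum_{z\le n}\pi(z)Lf(z)=c(n)\p f(n)$. Set $H_t(x)=\int_0^t\eta_s(x)\,ds$.

\begin{lemma}[The two types of boundary]\label{lem:eta}
If $S=\infty$, then $\eta=0$. If $S<\infty$, then $\eta_t(x)>0$ for all $t>0$ and $x\in\N$. In both cases, $H_t=\int_0^tLH_s\,ds$.
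\end{lemma}

\begin{proof}
Let $\theta_x$ be the hitting time of $x$. Recall that $\E_{y+1}[\theta_y]=\pi(\{y+1,y+2,\dots\})/c(y)$ when $X$ is recurrent.

If $\eta_t(x)>0$, there is $\epsilon>0$ such that $\P_n(\theta_x\le t)\ge\epsilon$ for all $n>x$. The Markov property gives $\sup_{n>x}\E_n[\theta_x]\le t/\epsilon$. Hence $X$ is recurrent and $S<\infty$.

If $S<\infty$, then $\pi$ is finite. It is invariant because $X$ does not explode, so $X$ is recurrent. For $y$ large, $\P_n(\theta_y\le t/2)\ge1/2$ for all $n\ge y$. Then $P_t(n,x)\ge\frac12\min_{t/2\le s\le t}P_s(y,x)>0$ for these $n$.

Finally, let
\begin{equation}\label{eq:G}
G_t(x,n)=\frac1{\pi(n)}\int_0^tP_s(x,n)\,ds=\frac1{\pi(x)}\int_0^tP_s(n,x)\,ds .
\end{equation}
By bounded convergence, $G_t(x,n)\to H_t(x)$ as $n\to\infty$. The backward equation and reversibility give $LG_t(\cdot,n)(x)=(P_t(n,x)-\1_x(n))/\pi(x)$. In the limit, $LH_t=\eta_t$.
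\end{proof}

\begin{lemma}[Dynkin's formula with a boundary term]\label{lem:dynkin}
Let $f\ge0$ be non-decreasing, $t>0$ and $x\in\N$. Assume that $P_tf(x)<\infty$ and $\int_0^tP_s(Lf)^-(x)\,ds<\infty$. If $S<\infty$, then $c(n)\p f(n)$ has a limit $\Phi\in[0,\infty]$. Setting $\Phi=0$ when $S=\infty$, we have in both cases
\[
P_tf(x)+\Phi\,H_t(x)=f(x)+\int_0^tP_sLf(x)\,ds\qquad\text{in }(-\infty,\infty].
\]
\end{lemma}

\begin{proof}
Let $G(n)=G_t(x,n)>0$ and $J(n)=\P_x(X_t>n)$. The backward equation gives $\pi(n)LG(n)=P_t(x,n)-\1_x(n)$. Summing and using non-explosion, we get
\begin{equation}\label{eq:GJ}
c(n)\big(G(n)-G(n+1)\big)=J(n),\qquad n\ge x .
\end{equation}
Apply \eqref{eq:green} with $g=G$. The left-hand side tends to
\[
W=f(x)+\int_0^tP_sLf(x)\,ds-P_tf(x).
\]
For $n\ge x$, the right-hand side is $G(n)c(n)\p f(n)+f(n)J(n)$. Since $f$ is non-decreasing, $f(n)J(n)\le\sum_{z>n}P_t(x,z)f(z)\to0$. Thus $G(n)c(n)\p f(n)\to W$, and $W\ge0$.

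If $S<\infty$, then $G(n)\to H_t(x)>0$ and we are done. If $S=\infty$, then $G(n)\to0$, and we must show that $W=0$. Otherwise $c(n)\p f(n)\ge\delta/G(n)$ for some $\delta>0$ and all $n\ge n_0\ge x$. By \eqref{eq:GJ},
\[
P_tf(x)\ge\sum_{n\ge n_0}\p f(n)J(n)\ge\delta\sum_{n\ge n_0}\Big(1-\frac{G(n+1)}{G(n)}\Big).
\]
This series diverges, because the product of the ratios $G(n+1)/G(n)\in(0,1]$ tends to $0$. This contradicts $P_tf(x)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\bA$ be the matrix $A$ with its off-diagonal entries replaced by their absolute values. A subscript $N$ denotes the restriction of a matrix to $\{0,\dots,N\}$. Set $Q^N_t=e^{tA_N}$ and $\bQ^N_t=e^{t\bA_N}$, extended by zero. By the Feynman-Kac formula on a finite set, these are the expectations defining $Q_t$ and $\bQ_t$, restricted to the event that $Y$ stays in $\{0,\dots,N\}$ up to time $t$. Therefore
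\[
|Q_t^N|\le\bQ_t^N\uparrow\bQ_t,\qquad Q^N_t(x,y)\to Q_t(x,y)\ \text{ if }\ \bQ_t(x,y)<\infty .
\]
Let $B_N(w,z)=A(w,z)\1_{\{z\le N<w\}}$ and $\bB_N=|B_N|$. The following relations hold in $[0,\infty]$:
\begin{align}
\bQ_{s+t}&=\bQ_s\bQ_t,\qquad\bQ_t(x,x)\ge e^{tA(x,x)},\label{eq:CK}\\
\bQ_t(x,z)&\ge\int_0^te^{(t-s)A(z,z)}\sum_{w\ne z}\bQ_s(x,w)\,|A(w,z)|\,ds,\label{eq:fw}\\
\bQ_t(x,y)&=\bQ_t^N(x,y)+\int_0^t\big(\bQ_s\bB_N\bQ^N_{t-s}\big)(x,y)\,ds,\qquad y\le N.\label{eq:last}
\end{align}
To check them, replace $\bQ$ by $\bQ^{N'}$ with $N'$ large and use monotone convergence. For $\bQ^{N'}$, \eqref{eq:fw} comes from the forward equation, and \eqref{eq:last} from differentiating $s\mapsto\bQ^{N'}_s\bQ^N_{t-s}$. Note that, by \eqref{eq:CK}, $\bQ_sh(x)\le e^{t|A(x,x)|}\bQ_th(x)$ for $h\ge0$ and $s\le t$.

Set $M_t=P_tK$, a matrix with entries in $[0,\infty]$.

\begin{lemma}[A priori bound]\label{lem:apriori}
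For all $t\ge0$, $M_t\le K\bQ_t$.
\end{lemma}

\begin{proof}
We have $LK=KA$, and $K$ is non-negative and lower triangular. Hence
\[
L_NK_N\le(LK)_N=K_NA_N\le K_N\bA_N .
\]
It follows that $s\mapsto e^{sL_N}K_Ne^{(t-s)\bA_N}$ is non-increasing, so $e^{tL_N}K_N\le K_Ne^{t\bA_N}$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and $y$ such that $\bQ_t(\cdot,y)<\infty$ on $\N$. We first treat $f=K(\cdot,y)$. Let $\mathcal Z$ be the set of states from which $Y$ can reach $y$, including $y$. For $r>0$, $\bQ_r(z,y)$ is positive if $z\in\mathcal Z$ and zero otherwise. By \eqref{eq:CK}, $\bQ_s(\cdot,z)<\infty$ for $z\in\mathcal Z$ and $s<t$.

\emph{Step 1: a forward equation.} Let $z\in\mathcal Z$ and $s<t$. By Lemma \ref{lem:apriori} and \eqref{eq:fw},
\[
M_s(x,z)<\infty,\qquad\int_0^s\sum_wM_r(x,w)\,|A(w,z)|\,dr<\infty .
\]
Since $LK=KA$, Lemma \ref{lem:dynkin} applies to the column $K(\cdot,z)$. It shows that $\phi(z)$ is finite, that it is a true limit when $S<\infty$, and that
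\begin{equation}\label{eq:M}
M_s(x,z)=K(x,z)+\int_0^s\big[(M_rA)(x,z)-\eta_r(x)\phi(z)\big]\,dr .
\end{equation}

\emph{Step 2: interpolation.} For $N\ge y$ and $0\le s<t$, set
\[
\Psi(s)=(M_sQ^N_{t-s})(x,y),\qquad\overline\Psi(s)=(M_s\bQ^N_{t-s})(x,y).
\]
These are finite sums over $z\in\mathcal Z\cap\{0,\dots,N\}$, so both functions are locally absolutely continuous. By \eqref{eq:M} and $A_N\le\bA_N$, for almost every $s$,
\begin{align}
\Psi'(s)&=(M_sB_NQ^N_{t-s})(x,y)-\eta_s(x)\,\langle\phi,Q^N_{t-s}\1_y\rangle,\label{eq:Psi}\\
\overline\Psi{}'(s)&\le(M_s\bB_N\bQ^N_{t-s})(x,y)-\eta_s(x)\,\langle\phi,\bQ^N_{t-s}\1_y\rangle.\label{eq:Psibar}
\end{align}
Both $\Psi(s)$ and $\overline\Psi(s)$ tend to $M_t(x,y)$ as $s\uparrow t$. Indeed, the term $z=y$ does so by \eqref{eq:dom}. The other terms are bounded in total by the value at $x$ of $K$ applied to the function
\[
\sum_{z\ne y}\bQ_s(\cdot,z)\bQ_{t-s}(z,y)\le\bQ_t(\cdot,y)-e^{(t-s)A(y,y)}\,\bQ_s(\cdot,y).
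\]
This tends to $0$ pointwise, because each entry of $\bQ_s$ is an increasing limit of continuous functions of $s$, hence lower semicontinuous.

\emph{Step 3: removing the truncation.} Lemma \ref{lem:apriori} and \eqref{eq:last} give the key estimate
\begin{equation}\label{eq:key}
\int_0^t(M_s\bB_N\bQ^N_{t-s})(x,y)\,ds\le\big(K(\bQ_t-\bQ_t^N)\big)(x,y)\xrightarrow[N\to\infty]{}0 .
\end{equation}
Integrate \eqref{eq:Psibar} over $[0,t)$ and let $N\to\infty$. By \eqref{eq:key} and monotone convergence,
\begin{equation}\label{eq:I}
M_t(x,y)+\int_0^t\eta_s(x)\,\langle\phi,\bQ_{t-s}\1_y\rangle\,ds\le(K\bQ_t)(x,y).
\end{equation}
Now integrate \eqref{eq:Psi} and let $N\to\infty$. The first term disappears by \eqref{eq:key}, and \eqref{eq:I} dominates the second. Thus
\begin{equation}\label{eq:II}
M_t(x,y)+\int_0^t\eta_s(x)\,\langle\phi,Q_{t-s}\1_y\rangle\,ds=(KQ_t)(x,y).
\end{equation}

\emph{Step 4: general functions.} Let $h=Df$ satisfy $\bQ_t|h|<\infty$. Then \eqref{eq:I} and \eqref{eq:II} hold for each $y$ with $h(y)\neq0$. Multiplying \eqref{eq:I} by $|h(y)|$ and summing gives $P_t|f|\le M_t|h|<\infty$ and all the required absolute convergence. Multiply \eqref{eq:II} by $h(y)$, sum over $y$, and apply $D$, whose rows are finite. This gives \eqref{eq:main}.
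\end{proof}

We record two consequences for the flux.

\begin{lemma}[The boundary term is visible]\label{lem:nec}
Assume that $\bQ_T$ has finite entries for some $T>0$, and that the first $m\ge0$ columns of $K$ span a space invariant under $L$. If $(DM_s)(x,z)=Q_s(x,z)$ for all $x\ge m$, $z\in\N$ and $s<T$, then $\phi=0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:M} holds for all $z$ and $s<T$. The forward equation for $Q^N$, together with the domination \eqref{eq:fw}, gives $Q_s=I+\int_0^sQ_rA\,dr$. Apply $D$ to \eqref{eq:M} and compare the rows $x\ge m$. We obtain $DH_s(x)\,\phi(z)=0$ for $x\geq m$.

Suppose that $\phi\ne0$. Then $S<\infty$, and $H_s$ lies in the finite-dimensional invariant space for all $s<T$. The linear equation $H_s=\int_0^sLH_r\,dr$ forces $H_s=0$, contrary to Lemma \ref{lem:eta}.
\end{proof}

\begin{lemma}[Summability of the flux]\label{lem:sum}
If $S<\infty$ and $V$ is bounded from below, then $F=K1$ belongs to $\ell^1(\pi)$ and $\sum_y\phi(y)<\infty$.
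\end{lemma}

\begin{proof}
Let $V\ge-C$ with $C\ge0$. Lemma \ref{lem:apriori} gives $P_sF\le e^{Cs}F$. By \eqref{eq:GJ}, $G_1(0,n)\ge H_1(0)>0$ for all $n$. Therefore $H_1(0)\pi(F)\le\int_0^1P_sF(0)\,ds<\infty$.

Next, $LF=KA1\le K\bA1=-KV\le CF$. By \eqref{eq:green}, $c(n)\p F(n)\le C\pi(F)$. Fatou's lemma gives $\sum_y\phi(y)\le C\pi(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:k} and Corollary \ref{cor:2}}

Write $\kappa_n(z)=c(n)\big(K(n+1,z)-K(n,z)\big)$.

\begin{lemma}[Structure of a gradient of order $k$]\label{lem:fact}
The completion of a gradient of order $k$ is a complete gradient, and $\rho$ is a positive multiple of $K(\cdot,\ell)$. Moreover
\begin{equation}\label{eq:TP}
\kappa_n(z)\,\kappa_{n'}(z')\ge\kappa_n(z')\,\kappa_{n'}(z)\qquad\text{for }n<n'\text{ and }z<z',
\end{equation}
and $\phi=0$ if and only if \eqref{N} holds.
\end{lemma}

\begin{proof}
Let $\Sigma(x,y)=\1_{\{y\le x\}}$, and let $m_j$ be the number of forward factors among $\nabla_1,\dots,\nabla_{j-1}$. Set $\omega_j=u_j$ if $\nabla_j$ is backward, and $\omega_j=(1,u_j(0),u_j(1),\dots)$ if it is forward. Inverting the factors one at a time gives
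\[
K=K_1\cdots K_k,\qquad K_j=I_{m_j}\oplus\Sigma\operatorname{diag}(\omega_j),
\]
where $I_{m_j}$ is the identity matrix of size $m_j$. Since $m_1=0$, the matrix
\[
\Gamma=\Sigma^{-1}K=\operatorname{diag}(\omega_1)K_2\cdots K_k
\]
is non-negative and lower triangular, with positive diagonal. So the columns of $K$ are non-decreasing, and $\kappa_n(z)=c(n)\Gamma(n+1,z)$. Each factor of $\Gamma$ has non-negative $2\times2$ minors. By the Cauchy-Binet formula so does $\Gamma$, which proves \eqref{eq:TP}. As $m_k=\ell$, we have $K_k\1_\ell=\omega_k(0)\1_{\{x\ge\ell\}}$, whence $K(\cdot,\ell)=\omega_k(0)\rho$. Thus \eqref{N} means that $\phi(\ell)=0$.

If $k=1$, then $\Gamma$ is diagonal and $\phi=0$. Let $k\ge2$. For $z\ge\ell$, the column $K_k(\cdot,z)$ is bounded by a multiple of $K_k(\cdot,\ell)$, so $\Gamma(\cdot,z)$ is bounded by a multiple of $\Gamma(\cdot,\ell)$. For $z<\ell<n$, a minor of $\Gamma$ gives $\Gamma(\ell,\ell)\Gamma(n,z)\le\Gamma(\ell,z)\Gamma(n,\ell)$. In both cases $\phi(\ell)=0$ implies $\phi(z)=0$.
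\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Let $h=Df$, and suppose that $\bQ^\nabla_t|\nabla f|<\infty$ on $\N$. This says that $\bQ_t|h|(x)<\infty$ for $x\ge m$. We claim that it is also finite for $x<m$. For $N\ge m\ge1$, the vector $(\bQ_s^N|h|(x))_{x<m}$ solves a linear differential system whose matrix and initial value do not depend on $N$. Its only source term is $A(m-1,m)\bQ^N_s|h|(m)$, which is bounded uniformly in $N$ and $s\le t$. The claim follows.

Under \eqref{N} we have $\phi=0$, and \eqref{eq:k} consists of the coordinates $x\ge m$ of \eqref{eq:main}. Conversely, if $\bQ^\nabla_T$ has finite entries, the claim shows that $\bQ_T$ does too. Apply \eqref{eq:k} to the columns of $K$ and use Lemma \ref{lem:nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
Let $g=\p_uf$ and $h=-\p_v^*g$, so that $g(x)=\sum_{y\le x}v(y)h(y)$. Then
\[
\p_uLf(x)=\a_u(x)v(x+1)h(x+1)-\b_u(x)v(x)h(x)-V_u(x)g(x).
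\]
Applying $-\p_v^*$ gives \eqref{eq:A2}. Item 1 is Theorem \ref{thm:k}, since $\p\rho=u$. Item 2 follows from \eqref{eq:A2}, because $A^\nabla(x,0)$ has the sign of $\p^*V_u(x)$ for every $x\ge1$.

For item 3, assume that $S<\infty$. For $n\ge y$ we have $\kappa_n(y+1)=v(y)c(n)u(n)$, so $\phi(y+1)=v(y)\liminf cu$. By Lemma \ref{lem:sum} and $\sum v=\infty$, this lower limit is zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm:pos} and \ref{thm:contr}}

If $M_T$ has finite entries, the backward equation shows that $Z_s=DM_s$ is continuously differentiable on $[0,T]$, with $Z'=AZ$ and $Z_0=I$. In particular
\begin{equation}\label{eq:Z}
Z_s(x,y)=\1_{\{x=y\}}+sA(x,y)+o(s),\qquad s\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Assume (b), so that $Q=\bQ$. By Lemma \ref{lem:apriori}, it suffices to prove that $(KQ_t)(x,y)\le M_t(x,y)$ when $M_t(x,y)<\infty$.

Call $z$ \emph{good} if $M_s(x,z)<\infty$ for all $s<t$. The state $y$ is good by \eqref{eq:dom}. If $z$ is good, then Lemma \ref{lem:dynkin} applies to $K(\cdot,z)$, because $LK(\cdot,z)\ge-|A(z,z)|K(\cdot,z)$. So \eqref{eq:M} holds with $\phi(z)=0$. Its left-hand side is finite, hence $\int_0^sM_r(x,w)\,dr<\infty$ for every $s<t$ and every $w\neq z$ with $A(w,z)>0$. By \eqref{eq:dom}, such a $w$ is good. By induction, all states of $\mathcal Z$ are good.

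Fix $t'<t$. As in \eqref{eq:Psi}, the function $s\mapsto(M_sQ^N_{t'-s})(x,y)$ is absolutely continuous on $[0,t']$, with derivative $(M_sB_NQ^N_{t'-s})(x,y)\ge0$. Thus $(KQ^N_{t'})(x,y)\le M_{t'}(x,y)$. Letting $t'\uparrow t$ and then $N\to\infty$ proves that $P_tK=KQ_t$. The other consequences of (b) follow at once.

Conversely, assume (a) and that $M_T$ has finite entries. Then $Z_s\ge0$ for $s\le T$. By \eqref{eq:Z}, the off-diagonal entries of $A$ are non-negative. On $\{0,\dots,N\}$ we then have $Z'\ge A_NZ$, so $Z_s\ge Q_s^N$. Hence $Q_s=\bQ_s$ is finite and $KQ_s\le M_s$. By Lemma \ref{lem:apriori}, $KQ_s=M_s$. Lemma \ref{lem:nec} with $m=0$ gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Under (b) we have $\bQ_t^\nabla1\le e^{-\sigma t}$, and (a) follows from Theorem \ref{thm:k}.

Assume (a). Applied to the columns of $K$, it shows that $M_t$ has finite entries and that $Z_t(x,y)=0$ for $y<m\le x$. By \eqref{eq:Z}, $\ker\nabla$ is invariant. For $x\ge m$, take
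\[
h=\1_x+\sum_{y\ne x}\operatorname{sgn}(A(x,y))\,\1_y .
\]
Then (a) for $f=Kh$ gives $Z_th(x)=1-tV(x)+o(t)\le e^{-\sigma t}$, so $V(x)\ge\sigma$.

Suppose that \eqref{N} fails, so that $S<\infty$ and $\phi(\ell)>0$. Since $V$ is bounded from below, Step 1 above shows that $\kappa_n(z)\to\phi(z)<\infty$ for all $z$. Lemma \ref{lem:sum} shows that $\phi$ is summable and that $f=K(\cdot,\ell)$ belongs to $\ell^1(\pi)$. Letting $n'\to\infty$ in \eqref{eq:TP}, we get
\[
\kappa_n(z)\le\frac{\kappa_n(\ell)}{\phi(\ell)}\,\phi(z),\qquad z>\ell .
\]
Thus $\sup_n\kappa_n(z)$ is summable in $z$. By (a) and continuity in $s$, the functions $h_s=DP_sf$ are uniformly bounded for $s\le1$, and they tend pointwise to $\1_\ell$ as $s\to0$. For $t\le1$, the backward equation and \eqref{eq:green} give
\[
\sum_{x\le n}\pi(x)\,(P_tf-f)(x)=\int_0^tc(n)\,\p P_sf(n)\,ds=\int_0^t\langle\kappa_n,h_s\rangle\,ds .
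\]
As $n\to\infty$, the left-hand side tends to $0$ by invariance of $\pi$. The right-hand side tends to $\int_0^t\langle\phi,h_s\rangle\,ds$. But $\langle\phi,h_s\rangle\to\phi(\ell)>0$ as $s\to0$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

We use the following classical description \cite{KM}. The vector $\1_0$ is cyclic for $-L$ in $\ell^2(\pi)$. Its spectral measure $\psi$ has moments of all orders, and its support is infinite and equal to the spectrum. The polynomials $R^0_x$ defined by $R^0_0=1$ and $LR^0(\l)=-\l R^0(\l)$, with $L$ acting on the index $x$, are orthogonal for $\psi$. Since the spectrum is simple, $\l_k$ is the largest $\l$ for which $\operatorname{supp}\psi\cap[0,\l)$ has at most $k$ points.

\begin{proof}[Proof of item 1]
Write $\nabla f(0)=\sum_{x\le m}\pi(x)e(x)f(x)$, where $e$ is supported in $\{0,\dots,m\}$ and $e(m)\ne0$. Then $e=q(-L)\1_0$ for a polynomial $q$ of degree $m$. Since $\nabla e$ has finite support,
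\[
\int e^{-\l t}q(\l)^2\,\psi(d\l)=\nabla P_te(0)\le e^{-\sigma t}\|\nabla e\|_\infty,\qquad t\ge0 .
\]
So $q$ vanishes on $\operatorname{supp}\psi\cap[0,\sigma)$. This set has at most $m$ points, whence $\sigma\le\l_m$.
\end{proof}

\begin{proof}[Proof of item 2]
\emph{Construction of the weights.} Let $p_k(\l)=\prod_{j<k}(\l-\l_j)$. The points of $\operatorname{supp}\psi$ below $\l_k$ are among $\l_0,\dots,\l_{k-1}$. So $\psi_k=p_k\psi$ is a positive measure with infinite support contained in $[\l_k,\infty)$. Its orthogonal polynomials $R^k_x$ have all their zeros in $(\l_k,\infty)$, and we normalize them by $R_x^k(\l_k)=1$. For $k=0$ this agrees with the definition above. The leading coefficient of $R^k_x$ has sign $(-1)^x$, so the three-term recurrence takes the form
\[
(L^{(k)}-\l_k)R^k(\l)=-\l R^k(\l),
\]
where $L^{(k)}$ is tridiagonal with positive coefficients next to the diagonal. Taking $\l=\l_k$ gives $L^{(k)}1=0$. Thus $L^{(k)}$ is a birth-death generator, and we let $P^{(k)}_t$ be its minimal semigroup.

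The polynomial $(R^k_{x+1}(\l)-R^k_x(\l))/(\l_k-\l)$ has degree $x$, and its leading coefficient has sign $(-1)^x$. It is orthogonal to all polynomials of lower degree for $\psi_{k+1}=(\l-\l_k)\psi_k$. It therefore equals $u_{k+1}(x)R_x^{k+1}(\l)$ for some $u_{k+1}(x)>0$. This defines the weights, and by induction
\begin{equation}\label{eq:chris}
\nabla^{(k)}R^0(\l)=(-1)^kp_k(\l)\,R^k(\l).
\end{equation}
Hence $\nabla^{(k)}L$ and $(L^{(k)}-\l_k)\nabla^{(k)}$ agree on $R^0(\l)$ for every $\l$. These matrices have finite rows, and the polynomials $R_x^0$ are linearly independent. So
\begin{equation}\label{eq:gen}
\nabla^{(k)}L=(L^{(k)}-\l_k)\nabla^{(k)} .
\end{equation}
In particular, the kernel is invariant and the potential is $\l_k$.

\emph{The no-flux condition.} We may assume that $S<\infty$. If $f$ vanishes on $\{0,\dots,n\}$, the Cauchy-Schwarz inequality gives
\[
\pi(f^2)\le\epsilon_n\sum_xc(x)\,\p f(x)^2,\qquad\epsilon_n=\sum_{y\ge n}\frac{\pi(\{y+1,y+2,\dots\})}{c(y)}\xrightarrow[n\to\infty]{}0 .
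\]
So $\l_{n+1}\ge1/\epsilon_n\to\infty$. The $\l_j$ are then distinct eigenvalues, with eigenfunctions $R^0(\l_j)\in\ell^2(\pi)\subset\ell^1(\pi)$. By \eqref{eq:chris}, the first $k$ of them span the $k$-dimensional space $\ker\nabla^{(k)}$, which contains $\rho$. By \eqref{eq:green},
\[
c(n)\,\p R^0(\l_j)(n)\longrightarrow-\l_j\,\pi\big(R^0(\l_j)\big)=0,
\]
since either $j=0$ or $R^0(\l_j)$ is orthogonal to the constants. So $c(n)\p\rho(n)\to0$. Theorem \ref{thm:k} now gives \eqref{eq:opt}.

\emph{Non-explosion.} Choose $f$ with $\nabla^{(k)}f=1$. It belongs to the finite-dimensional invariant space $\mathcal E=\ker\nabla^{(k+1)}$. Apply Theorem \ref{thm:main} to the completion $D$ of $\nabla^{(k+1)}$, for which $\phi=0$. The function $Df$ is supported in $\{0,\dots,k\}$, and $Y$ never returns to this set after leaving it. Hence $Q_tDf=e^{tA_k}Df$, that is, $P_tf=e^{tL|_{\mathcal E}}f$. By \eqref{eq:gen}, $\nabla^{(k)}L^nf=(-\l_k)^n$ for all $n$, so $\nabla^{(k)}P_tf=e^{-\l_kt}$. Comparing with \eqref{eq:opt} gives $P_t^{(k)}1=1$.
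\end{proof}

\begin{proof}[Proof of item 3]
Let $r(x)=\E_x[e^{-\theta_0}]$, computed for the process with generator $L^{(1)}$. This function is positive and strictly decreasing, with $r(0)=1$. It satisfies $L^{(1)}r=r$ on $\{1,2,\dots\}$, and $L^{(1)}r(0)<0$. Set $u=u_1r$. By \eqref{eq:gen},
\[
(L_u-V_u)g=\frac1r\,(L^{(1)}-\l_1)(rg)
\]
for every function $g$. Taking $g=1$ shows that $V_u=\l_1-L^{(1)}r/r$ is non-increasing. Taking $g=1/r$ gives $(L_u-V_u)g=-\l_1g$.

The weight $v=-\p^*(1/r)$ is positive, and $-\p_v^*(1/r)=1$. For $\nabla=-\p_v^*\p_u$ we therefore get $A^\nabla1=-\l_1$. The off-diagonal entries of $A^\nabla$ are non-negative, so $V^\nabla=\l_1$. Finally $u\le u_1$, and \eqref{N} for $\nabla$ follows from \eqref{N} for $\nabla^{(2)}$.
\end{proof}

\section{Proof of Section \ref{sec:stein}}\label{sec:proofstein}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Let $f\in\ell^1(\pi)$. Since $P_t(x,y)\le\pi(y)/\pi(x)$, ergodicity and dominated convergence give $P_tf\to\pi(f)$ pointwise. The function $h^T=-\int_0^TP_tf\,dt$ satisfies $Lh^T=f-P_Tf$. By \eqref{eq:green},
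\[
c(n)\,\p h^T(n)=\sum_{x\le n}\pi(x)\,(f-P_Tf)(x)\xrightarrow[T\to\infty]{}c(n)\,\p h_f(n).
\]
As $\nabla_1$ is forward, $\nabla h^T\to\nabla h_f$ pointwise. The first assertion follows from Theorem \ref{thm:k} and $\bQ_t^\nabla1\le e^{-\sigma t}$.

Assume that $\l_1>0$. Let $\rho_0=1$. For $j\ge1$, let $\rho_j$ be the function vanishing on $\{x<j\}$ such that $\nabla^{(j)}\rho_j=1$. It is non-negative and non-decreasing. By \eqref{eq:gen}, the function $r_j=(L+\l_j)\rho_j$ belongs to $\ker\nabla^{(j)}$, which is spanned by $\rho_0,\dots,\rho_{j-1}$. Moreover,
\[
0\le c(n)\,\p\rho_j(n)=\sum_{x\le n}\pi(x)\,(r_j-\l_j\rho_j)(x).
\]
Thus $\l_j\pi(\rho_j)\le\pi(|r_j|)$, and all the $\rho_j$ are integrable by induction. If $\|\nabla^{(k)}f\|_\infty\le1$, then $f$ differs from an element of $\ker\nabla^{(k)}$ by a function bounded in absolute value by $\rho_k$. Hence $f\in\ell^1(\pi)$, and
\[
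\nabla^{(k)}h_f=-\int_0^\infty e^{-\l_kt}P_t^{(k)}\nabla^{(k)}f\,dt .
\]
This is at most $1/\l_k$ in absolute value. Equality holds for $f=\rho_k$, because $P^{(k)}_t1=1$.
\end{proof}

\end{document}
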